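\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand\Nat{\mathbf{N}}
\newcommand\RT{\mathsf{RT}}
\newcommand\REG{\mathsf{regRT}}
\newcommand\CAN{\mathsf{canRT}}
\newcommand\MTT{\mathsf{MTT}}
\newcommand\regMTT{\mathsf{regMTT}}
\newcommand\cc{\mathrm{c}}
\newcommand\W{\mathrm{W}}
\newcommand\Tu{\mathrm{T}}
\newcommand\Rr{\mathcal{R}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Ff{\mathcal{F}}
\newcommand\Ss{\mathcal{S}}
\newcommand\lev{\mathrm{lev}}

\title{Optimal effective versions of the Canonical Ramsey's Theorem and of Milliken's Tree Theorem}
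\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jockusch determined the arithmetical complexity of solutions to computable instances of Ramsey's Theorem. The same problem was left open by Mileti for the Canonical Ramsey's Theorem, and by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey for Milliken's Tree Theorem. We solve both problems by reducing the two theorems to the Regressive Ramsey's Theorem of the same exponent.

For $n\geq 2$, every PA degree over $\emptyset^{(n-1)}$ computes solutions to all computable instances of exponent $n$ of either theorem. For the Canonical Ramsey's Theorem we lower the arithmetical bound from $\Pi^0_{2n-2}$ to the optimal $\Pi^0_n$. For Milliken's Theorem we lower it from $\Delta^0_{2n-1}$ to $\Delta^0_{n+1}$. This too is optimal: unlike Ramsey's Theorem, Milliken's Theorem has computable instances with no $\Pi^0_n$ solution.
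\end{abstract}

\section{Introduction and motivation}

The Canonical Ramsey's Theorem of Erd\H{o}s and Rado \cite{ER} extends Ramsey's Theorem to colourings of $n$-tuples with infinitely many colours. Milliken's Tree Theorem \cite{Milliken} extends it to finite colourings of strong subtrees of height $n$, and is a basic tool of infinite structural Ramsey theory (see \cite{Tod}).

Jockusch \cite{Joc} proved that every computable instance of Ramsey's Theorem of exponent $n\geq 2$ has a $\Pi^0_n$ solution, and that some have no $\Sigma^0_n$ solution. For the two extensions the exact bounds have remained unknown. Mileti \cite{Mil} showed that a computable colouring of $n$-tuples has a $\Pi^0_{2n-2}$ canonical set, and a canonical set computable in any given PA degree over $\emptyset^{(2n-3)}$. He proved these bounds sharp for $n=2$ and left the case $n\geq3$ open. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey \cite{ACDMP} obtained $\Delta^0_{2n-1}$ solutions to Milliken's Theorem. Finding the exact level is the first problem in their list of open questions.

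In both cases the upper bound spends two jumps each time the exponent is lowered, while the lower bound accounts for only one. To our knowledge neither bound has been improved. The same rate of two jumps per level appears in the recent work of Cholak, Dobrinen and Towsner on Henson graphs \cite{CDT}.

In this paper we close both gaps for all $n\geq2$. We show that a PA degree over $\emptyset^{(n-1)}$ suffices for both theorems (Theorems \ref{thm:can} and \ref{thm:mtt}). The optimal arithmetical bound is $\Pi^0_n$ for the Canonical Ramsey's Theorem (Corollary \ref{cor:can}) and $\Delta^0_{n+1}$ for Milliken's Theorem (Theorems \ref{thm:mtt} and \ref{thm:lower}). It follows that the Canonical Ramsey's Theorem is computably equivalent, exponent by exponent, to its special case for regressive functions.

One step of our proofs uses the idea behind the main results of Carlucci and Mainardi on the Regressive Hindman's Theorem (\cite{CM}, Theorems 4 and 6). Given finitely many $\Sigma^0_1$ events, there is a stage by which all those that ever occur have occurred, and min-homogeneity for a suitable regressive colouring forces the gaps of a solution to bound this \emph{settling time}. Coding by gaps goes back to \cite{Joc,BHS}. In \cite{CM} the bounds serve to compute ranges of functions and descending sequences. Settling times also occur in our main construction, for events of the form ``this pattern of colours is realized''. Once the settling times are known, finite approximations to a solution can be chosen backwards within fixed bounds, and compactness does the rest. We use coding by gaps in Lemma \ref{lem:settle}, to avoid a thinning step that would destroy $\Pi^0_n$-definability. For trees we pass through a regressive version of the theorem and apply the pigeonhole principle last, as \cite{CM} does for sums.

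Carrying c.e.\ colourings through the induction is an idea of Hummel and Jockusch \cite{HJ99,HJ01}, who proved that a c.e.\ $2$-colouring of $n$-tuples has a $\Pi^0_n$ homogeneous set. Backward selection is familiar from Shelah's proof of the Hales--Jewett Theorem \cite{She88}. In the finite setting, Shelah \cite{She96} showed that canonization needs no more exponentials than Ramsey's Theorem.

We view theorems as problems with instances and solutions (see \cite{DM}) and compare them in two ways.
\begin{enumerate}
\item $\mathsf Q\leq_\cc\mathsf P$ (\emph{computable reducibility}) means that each instance $X$ of $\mathsf Q$ computes an instance of $\mathsf P$ all of whose solutions, joined with $X$, compute a solution to $X$.
\item $\mathsf Q\leq_\W\mathsf P$ (\emph{Weihrauch reducibility}) means that both computations are carried out by fixed Turing functionals.
\end{enumerate}

\section{Canonical, Regressive and Tree Theorems}

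We fix notation and collect the known results that we need. We identify $l\in\Nat$ with $\{0,\dots,l-1\}$, and the members of $[D]^n$, the $n$-element subsets of $D$, with increasing tuples.

\begin{definition}[Canonical Ramsey's Theorem]
An infinite set $H\subseteq D$ is \emph{canonical} for $f:[D]^n\to\Nat$, with \emph{index set} $I\subseteq\{1,\dots,n\}$, if two tuples from $[H]^n$ have the same colour exactly when they agree in all coordinates in $I$. The principle $\CAN^n$ asserts that every $f:[\Nat]^n\to\Nat$ has a canonical set.
\end{definition}

\begin{definition}[Regressive Ramsey's Theorem \cite{KM}]
A colouring $f:[\Nat]^n\to\Nat$ is \emph{regressive} if $f(U)<\max\{1,\min U\}$ for all $U$. The principle $\REG^n$ asserts that every such $f$ has a \emph{min-homogeneous} set, i.e., an infinite set on which $f(U)$ depends only on $\min U$.
\end{definition}

A canonical set for a finite colouring has empty index set, so it is homogeneous. A canonical set for a regressive colouring has index set contained in $\{1\}$, so it is min-homogeneous.

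By a \emph{forest} we mean a non-empty partial order $(T,\preceq)$ without maximal nodes in which the predecessors of each node form a finite chain and each level is finite. Here the level $T(l)$ consists of the nodes with exactly $l$ strict predecessors. A forest is $X$-\emph{computable} if its domain, its order and the function giving the level of a node are. In that case $X'$ computes a complete list of $T(l)$ from $l$.

Let $A\subseteq T(l)$ and $k\geq l$. A \emph{lift of $A$ to level $k$} is a map $\pi:A\to T(k)$ with $a\preceq\pi(a)$ for all $a\in A$. Lifts are injective. We compare lifts of the same set pointwise and write $\rho\pi$ for composition. The set of immediate successors of members of $A$ is denoted by $A^+$.

A \emph{strong subforest} $S$ of height $\alpha\leq\omega$ is the union of sets $S(j)$, $j<\alpha$, where $S(0)$ is the image of a lift of $T(0)$ and $S(j+1)$ is the image of a lift of $S(j)^+$. We write $\Ss_n(T)$ for the set of those of height $n$, and $\lev(S)$ for the level of $T$ containing $S(0)$. An infinite strong subforest is itself a forest, and its strong subforests are those of $T$ that it contains. The strong subforests of $2^{<\omega}$ are its usual strong subtrees. Those of the chain $\Nat$ are its non-empty subsets.

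\begin{definition}[Milliken's Tree Theorem and its regressive version]
The principle $\MTT^n$ asserts that for every forest $T$ and every finite colouring $f$ of $\Ss_n(T)$ there is an infinite strong subforest $S$ with $f$ constant on $\Ss_n(S)$.

An instance of $\regMTT^n$ consists of a forest $T$ and functions $r:\Nat\to\Nat$ and $f:\Ss_n(T)\to\Nat$ with $f(U)\leq r(\lev(U))$ for all $U$. A solution is an infinite strong subforest $S$ such that, for $U\in\Ss_n(S)$, the colour $f(U)$ depends only on $U(0)$.
\end{definition}

Since a forest may have several roots, $\MTT^n$ is the full product version of Milliken's Theorem, called $\mathrm{PMTT}^n$ in \cite{ACDMP}.

The lifts of $T(l)$ form the level product of the trees rooted in $T(l)$. In our notation, the dense matrix (or dominating set) form of the Halpern--L\"auchli Theorem reads as follows; see \cite{HL} and Chapter 3 of \cite{DK} or of \cite{Tod}.

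\begin{theorem}[Halpern--L\"auchli]\label{thm:hl}
Let $T$ be a forest and let the lifts of $T(l)$ be finitely coloured. There are a colour $\beta$ and a lift $b$ of $T(l)$ to some level $h$ with the following property. For each $k\geq h$ there is a lift $\rho$ of $T(k)$ such that $\rho\pi$ has colour $\beta$ for all lifts $\pi\succeq b$ of $T(l)$ to level $k$.
\end{theorem}

We write $P\gg X$ if $P$ has PA degree over $X$. Such a $P$ computes $X$, and it computes a path through each infinite $X$-computable, $X$-computably bounded tree, uniformly in indices. Any set that computes a $\{0,1\}$-valued function agreeing with $\Phi^X_e(e)$ whenever the latter is $0$ or $1$ has PA degree over $X$. By the Low Basis Theorem \cite{JS} there is $Y\gg X$ with $Y'\equiv_\Tu X'$.

By the Limit Lemma, a function $u\leq_\Tu X^{(d)}$ has a \emph{$d$-fold approximation}: an $X$-computable $c$ with
$$u(x)=\lim_{z_1}\cdots\lim_{z_d}c(x,z_1,\dots,z_d).$$
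We can make $c$ obey any computable bound that $u$ obeys. For each $x$, every infinite set contains arbitrarily large $z_1<\dots<z_d$ with $c(x,z_1,\dots,z_d)=u(x)$.

The next theorem gathers the known lower bounds.

\begin{theorem}\label{thm:known}
Let $n\geq2$ and $X\subseteq\Nat$.
\begin{enumerate}
\item Some computable $f:[\Nat]^n\to2$ has no infinite $\Sigma^0_n$ homogeneous set.
\item There is an $X$-computable regressive colouring of $[\Nat]^n$ such that $X\oplus H\gg X^{(n-1)}$ for every min-homogeneous $H$.
\item There is an $X$-computable $2$-colouring of $[\Nat]^{n+1}$ such that $X\oplus H\gg X^{(n-1)}$ for every infinite homogeneous $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three points are due to Jockusch \cite{Joc}, Mileti \cite{Mil}, and Hirschfeldt and Jockusch \cite{HiJ}, respectively. We recall an argument for (2). Let $Y=X^{(n-2)}$. Let $u(x,y)$ be the sum of $2^e$ over all $e$ such that $2^{e+1}\leq x$ and the stage $y$ approximation to $\Phi^{Y'}_e(e)$ outputs $1$. Then $u$ is $Y$-computable and regressive. Take a regressive $(n-2)$-fold approximation $c$ of $u$. If $H$ is min-homogeneous for $c$ and $x\in H$, then the colour of the tuples from $H$ with minimum $x$ equals $u(x,y)$ for all $y>x$ in $H$. So if $2^{e+1}\leq x$, the $e$-th binary digit of this colour agrees with $\Phi^{Y'}_e(e)$ whenever the latter is $0$ or $1$.
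\end{proof}

\section{Bounds for the Canonical Ramsey's Theorem}

When the last coordinate of a colouring is eliminated, one has to know whether the colour depends on it. We do not decide this question. We make it a c.e.\ property of the remaining coordinates and pass it on to the next step. This calls for a larger class of instances.

\begin{definition}[Systems]
An \emph{$X$-system of exponent $n$} is a triple $(D,f,\Rr)$, where $D\subseteq\Nat$ is infinite, $D$ and $f:[D]^n\to\Nat$ are $X$-computable, and $\Rr$ is a finite family of $X$-c.e.\ subsets of $[D]^n$. A \emph{solution} is a canonical set $H$ for $f$ such that $[H]^n$ is contained in or disjoint from each $R\in\Rr$.

Suppose that each $R\in\Rr$ is given as the union of an increasing, uniformly $X$-computable sequence of sets $R[y]$. A solution $H$ is \emph{settled} if $U\in R[y]$ whenever $R\in\Rr$, $U\in[H]^n\cap R$, $y\in H$ and $y>\max U$.
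\end{definition}

\subsection{Lowering the exponent}

\begin{lemma}\label{lem:step}
Let $n\geq1$, let $(D,f,\Rr)$ be an $X$-system of exponent $n+1$, and let $P\gg X'$. There is a $P$-system $(A,g,\Ee)$ of exponent $n$, with $A\subseteq D$, all of whose settled solutions are solutions to $(D,f,\Rr)$.
\end{lemma}

\begin{proof}
For $y,z\geq l$ in $D$, write $z\trianglelefteq_l y$ if the following hold for all $U,V\in[D\cap l]^n$ and $R\in\Rr$:
\begin{enumerate}[(a)]
\item $f(U,z)=f(V,z)$ if and only if $f(U,y)=f(V,y)$;
\item $\min\{f(U,z),l\}=\min\{f(U,y),l\}$;
\item if $(U,z)\in R$ then $(U,y)\in R$.
\end{enumerate}
As a condition on $y$, this depends only on a finite pattern determined by $z$. The pattern consists of an equivalence relation on $[D\cap l]^n$, a function from $[D\cap l]^n$ to $l+1$, and a subset of $[D\cap l]^n\times\Rr$. For each of the finitely many possible patterns, the set of $y$ satisfying the condition is $X$-c.e. So $X'$ can decide which of these sets are non-empty and find a member of each. This gives an $X'$-computable settling time $m(l)>l$ such that
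\begin{equation}\label{eq:settle}
\text{for every $z\geq l$ in $D$ there is $y\in D\cap[l,m(l))$ with $z\trianglelefteq_l y$.}
\end{equation}

Let $l_0=0$. Let $l_{j+1}$ be the least number that is at least $m(l_j)$ and exceeds all values of $f$ on $[D\cap m(l_j)]^{n+1}$. Consider the sequences $a_0,a_1,\dots$ satisfying
$$a_j\in D\cap[l_j,m(l_j))\qquad\text{and}\qquad a_{j+1}\trianglelefteq_{l_j}a_j.$$
There are such sequences of every finite length: choose the last term first and go backwards using \eqref{eq:settle}. The finite ones form an $X'$-computable, $X'$-computably bounded tree. Hence $P$ computes an infinite one. Let $A=\{a_0<a_1<\cdots\}$.

If $U,V\in[A]^n$ lie below $a_j$, then they lie below $l_j$. Applying (a)--(c) to consecutive terms, we get for all $k\geq j$:
\begin{enumerate}[(i)]
\item $f(U,a_j)=f(V,a_j)$ if and only if $f(U,a_k)=f(V,a_k)$;
\item if $f(U,a_j)<l_j$ then $f(U,a_k)=f(U,a_j)$;
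\item if $(U,a_j)\notin R$ then $(U,a_k)\notin R$.
\end{enumerate}
Write $U\sim V$ if $f(U,a)=f(V,a)$ for some, equivalently all, $a\in A$ above $U\cup V$. This is a $P$-computable equivalence relation on $[A]^n$. Let $g(U)$ be the least code of a tuple equivalent to $U$. For $R\in\Rr$ define
\begin{align*}
B[y]&=\{U\in[A]^n:\exists j\ (\max U<a_j\leq y\ \wedge\ f(U,a_j)<l_j)\},\\
E_R[y]&=\{U\in[A]^n:\exists j\ (\max U<a_j\leq y\ \wedge\ (U,a_j)\notin R)\}.
\end{align*}
These sets are uniformly $P$-computable, because $P\geq_\Tu X'$. Let $\Ee$ consist of their unions $B$ and $E_R$, for $R\in\Rr$.

Let $H$ be a settled solution to $(A,g,\Ee)$, with index set $I$. If $[H]^n$ is disjoint from $E_R$, then $[H]^{n+1}\subseteq R$. If $[H]^n\subseteq E_R$, then $[H]^{n+1}$ is disjoint from $R$, by (iii) and because $H$ is settled. It remains to see that $H$ is canonical for $f$. Let $(U,y),(V,z)\in[H]^{n+1}$.

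\smallskip
\emph{Case 1: $[H]^n\subseteq B$.} Since $H$ is settled, (ii) shows that $f(U,y)$ is the eventual value of $f(U,\cdot)$ on $A$, and likewise for $f(V,z)$. So $f(U,y)=f(V,z)$ if and only if $U\sim V$. Thus $H$ is canonical with index set $I$.

\smallskip
\emph{Case 2: $[H]^n\cap B=\emptyset$.} If $y=a_j$, then $l_j\leq f(U,y)<l_{j+1}$. So $f(U,y)=f(V,z)$ if and only if $y=z$ and $U\sim V$. Thus $H$ is canonical with index set $I\cup\{n+1\}$.
\end{proof}

For $n\geq2$, one more relation makes the gaps of a solution bound the settling times of the others.

\begin{lemma}\label{lem:settle}
Let $(A,g,\Ee)$ be a $P$-system of exponent $n$, with given enumerations of the members of $\Ee$.
\begin{enumerate}
\item If $n\geq2$, there is a $P$-c.e.\ set $G\subseteq[A]^n$ such that every solution to $(A,g,\Ee\cup\{G\})$ is a settled solution to $(A,g,\Ee)$.
\item If $n=1$, there is a $P$-computable settled solution.
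\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $(x_1,\dots,x_n)$ in $G$ if there are $E\in\Ee$ and $U\in E\setminus E[x_2]$ with $\max U\leq x_1$. For fixed $x_1$ only finitely many $U$ are involved, so the tuple is outside $G$ when $x_2$ is large. Hence any solution $H$ to the enlarged system has $[H]^n\cap G=\emptyset$. Given $U\in[H]^n\cap E$ and $y>\max U$ in $H$, consider a tuple from $H$ beginning with $\max U$ and $y$. It is not in $G$, so $U\in E[y]$.

(2) Take a maximal $\Ee_0\subseteq\Ee$ such that $W=A\cap\bigcap\Ee_0$ is infinite. The other members of $\Ee$ meet $W$ in finite sets, so $W$ has an infinite $P$-computable subset disjoint from them. That set has an infinite $P$-computable subset on which $g$ is constant or injective. From the latter choose $x_0<x_1<\cdots$, computably in $P$, so that $x_i\in E[x_{i+1}]$ for all $E\in\Ee_0$.
\end{proof}

\subsection{Degrees and definability of canonical sets}

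The arithmetical bound needs a separate argument in exponent $2$. We use Jockusch's movable marker method \cite{Joc}. The case $\Rr=\emptyset$ of the next proposition is in \cite{Mil}, and the case of one relation and constant $f$ is in \cite{HJ99}.

\begin{proposition}\label{prop:pi2}
Every $X$-system $(D,f,\Rr)$ of exponent $2$ has a $\Pi^0_2(X)$ solution.
\end{proposition}

\begin{proof}
We work with oracle $X'$. At each stage we have a list $a_0<\dots<a_{p-1}$ of elements of $D$, initially empty. Each $a_i$ carries a \emph{guess} $(\kappa,J,v)$, where $-1\leq\kappa<i$, $J\subseteq\Rr$ and $v\in\Nat\cup\{\infty\}$.

The guesses determine $X$-c.e.\ sets $D=V_0\supseteq\dots\supseteq V_p$ as follows. For $y>a_i$ in $D$, let $q_i(y)$ be the least $i'<i$ with $f(a_{i'},y)=f(a_i,y)$, or $-1$ if there is none. Let
$$W_i(\kappa,J)=\{y\in V_i: y>a_i,\ q_i(y)=\kappa,\ (a_i,y)\in R\text{ for all }R\in J\}.$$
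If $v\in\Nat$, then $V_{i+1}$ is the set of $y\in W_i(\kappa,J)$ with $f(a_i,y)=v$. If $v=\infty$, then $V_{i+1}$ is obtained by enumerating $W_i(\kappa,J)$ and keeping those $y$ that give a new value of $f(a_i,y)$. In this case $f(a_i,\cdot)$ is injective on $V_{i+1}$, and has the same range there as on $W_i(\kappa,J)$.

Fix a linear order of the subsets of $\Rr$ in which each set precedes its proper subsets. An entry tries the pairs $(\kappa,J)$ in lexicographic order, and for each pair it tries $v=\infty$ first. A guess is refuted when we find a bound on $V_{i+1}$. If $v=\infty$ is refuted, then $X'$ can list the finitely many values of $f(a_i,\cdot)$ on $W_i(\kappa,J)$. These are tried in turn as $v$, before moving to the next pair.

\smallskip
{\bf Stage $s$.} If $V_{i+1}\subseteq[0,s]$ for some $i<p$, take the least such $i$. Discard the entries after $a_i$ and give $a_i$ its next guess; if none is left, discard $a_i$ too.

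Otherwise, ask whether some $y\in V_p$ exceeds $s$ and all numbers listed so far, and satisfies $f(a_i,y)>f(a_{i'},a_{j'})$ whenever $a_i$ guesses $v=\infty$ and $i'<j'<p$. If so, append the least such $y$ with its first guess.

\begin{claim}
Each position $i$ acquires a permanent entry $a_i$ and a permanent guess $(\kappa_i,J_i,v_i)$. For $i<j$, the permanent entries satisfy:
\begin{enumerate}[(i)]
\item $q_i(a_j)=\kappa_i$;
\item if $v_i\in\Nat$ then $f(a_i,a_j)=v_i$, and if $v_i=\infty$ then $f(a_i,a_j)>f(a_{i'},a_{j'})$ for all $i'<j'<j$;
\item for $R\in\Rr$, we have $(a_i,a_j)\in R$ if and only if $R\in J_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that the first $i$ entries and guesses have become permanent. Then $V_i$ is infinite. By the injectivity noted above, almost all of its members are eligible, so an entry $a_i$ is appended. Some $W_i(\kappa,\emptyset)$ is infinite, and on it $f(a_i,\cdot)$ has an infinite range or an infinite fibre. So some guess makes $V_{i+1}$ infinite. The finitely many guesses preceding the first such guess are eventually refuted, and that guess is permanent.

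Points (i), (ii) and the ``if'' part of (iii) follow from $a_j\in V_{i+1}$ and the choice of $a_j$. Suppose that $(a_i,a_j)\in R$ with $R\notin J_i$. Then $a_j\in W_i(\kappa_i,J_i\cup\{R\})$. This set is the union of sets belonging to earlier guesses of $a_i$. Each of them was found to lie in $[0,s]$ at a stage $s$ before $a_j$ was appended. Since $a_j$ exceeds all these stages, we have a contradiction.
\end{proof}

The \emph{type} of a guess $(\kappa,J,v)$ is $(\kappa,J,t)$, where $t=0$ if $v=\infty$ and $t=1$ otherwise. In the lexicographic order each type has finitely many predecessors, and the type of an entry never decreases.

If $\kappa_i=i'\geq0$, then $\kappa_{i'}=-1$, by (i) and the minimality in the definition of $q_i(a_{i+1})$. So either $\kappa_i=-1$ infinitely often, or the $\kappa_i$ take finitely many values. In both cases some type is the final type of infinitely many permanent entries. Let $(\kappa,J,t)$ be the least such type, and let $N$ bound the permanent entries of smaller final type. Let $H$ be the set of permanent entries above $N$ of final type $(\kappa,J,t)$.

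A number $x>N$ is outside $H$ exactly when it is not appended before stage $x$, or is discarded at some stage, or at some stage has a type larger than $(\kappa,J,t)$. This condition is c.e.\ in $X'$, so $H$ is $\Pi^0_2(X)$.

By (iii), $[H]^2$ is contained in or disjoint from each $R\in\Rr$. By (i), for $x<x'<y$ in $H$ we have $f(x,y)=f(x',y)$ if $\kappa\geq0$, and $f(x,y)\neq f(x',y)$ if $\kappa=-1$. By (ii), on $H$ the colour $f(x,y)$ is independent of $y$ if $t=1$, and determines $y$ if $t=0$. So $H$ is canonical. Its index set contains $1$ exactly when $\kappa=-1$, and contains $2$ exactly when $t=0$.
\end{proof}

\begin{theorem}\label{thm:can}
Let $n\geq2$ and $P\gg X^{(n-1)}$. Every $X$-system of exponent $n$ has a $P$-computable solution, and also a $\Pi^0_n(X)$ solution.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $X$ at once. For $n=2$, the first assertion follows from Lemmas \ref{lem:step} and \ref{lem:settle}(2), and the second is Proposition \ref{prop:pi2}.

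Consider an $X$-system of exponent $n+1\geq3$, and let $P\gg X^{(n)}$. Choose $Y\gg X'$ with $Y'\equiv_\Tu X''$. Then $Y^{(n-1)}\equiv_\Tu X^{(n)}$. By Lemmas \ref{lem:step} and \ref{lem:settle}(1), there is a $Y$-system of exponent $n$ all of whose solutions solve the given system. By the induction hypothesis it has a $P$-computable solution and a $\Pi^0_n(Y)$ solution. The latter is co-c.e.\ in $Y^{(n-1)}$, hence $\Pi^0_{n+1}(X)$.
\end{proof}

Taking $\Rr=\emptyset$ and using Theorem \ref{thm:known}(1) and (2), we solve Mileti's problem.

\begin{corollary}\label{cor:can}
Let $n\geq2$.
\begin{enumerate}
\item Every computable $f:[\Nat]^n\to\Nat$ has a $\Pi^0_n$ canonical set, and some have no $\Sigma^0_n$ canonical set.
\item A set $P$ computes a canonical set for every computable $f:[\Nat]^n\to\Nat$ if and only if $P\gg\emptyset^{(n-1)}$.
\end{enumerate}
\end{corollary}

\section{Bounds for Milliken's Tree Theorem}

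\subsection{Upper bounds via the regressive version}

We follow the plan of Lemma \ref{lem:step}, with one new difficulty. A level of a strong subforest branches, so it is not enough to realize a pattern early. The pattern must also persist whichever immediate successors are followed. The Halpern--L\"auchli Theorem shows that a search for such levels terminates. We never have to find the colour and the base that it provides, and this saves a jump.

Fix $n\geq1$ and an $X$-computable instance $(T,r,f)$ of $\regMTT^{n+1}$. For $U\in\Ss_n(T)$ write $U^+$ for $U(n-1)^+$. If $s$ is a lift of $U^+$, let $U^\frown s\in\Ss_{n+1}(T)$ be the result of adding the image of $s$ to $U$. Let $\Omega_l$ be the finite set of pairs $(U,s)$ such that $U\in\Ss_n(T)$ and $s$ is a lift of $U^+$ to level $l$.

An \emph{$l$-pattern} is a function $\gamma:\Omega_l\to\Nat$ with $\gamma(U,s)\leq r(\lev(U))$. There are finitely many of them. One is $f_l$, defined by $f_l(U,s)=f(U^\frown s)$. If $\pi$ is a lift of $T(l)$ to level $k$ and $\gamma$ is a $k$-pattern, we get an $l$-pattern $\pi^*\gamma$ by setting
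$$(\pi^*\gamma)(U,s)=\gamma(U,\pi s).$$
Note that $(\rho\pi)^*\gamma=\pi^*(\rho^*\gamma)$. The set of \emph{realized} $l$-patterns is
$$\Gamma_l=\{\pi^*f_k: k\geq l\text{ and $\pi$ is a lift of $T(l)$ to level $k$}\}.$$
It contains $f_l$. Given the finite sets $T(l)$ and $\Omega_l$, membership in $\Gamma_l$ is a $\Sigma^0_1(X)$ event. So $X'$ computes a complete list of $\Gamma_l$ from $l$.

\begin{definition}[Reflection]
An $m$-pattern $\gamma$ \emph{reflects at $l$} if there are $k\in[l,m)$, a lift $e$ of $T(l)$ to level $k$, and a lift $\rho$ of $T(k+1)$ to level $m$, such that
$$(\rho\pi)^*\gamma=e^*f_k\quad\text{for all lifts $\pi\succeq e$ of $T(l)$ to level $k+1$.}$$
\end{definition}

\begin{lemma}\label{lem:reflect}
There is an $X'$-computable function $m$ such that, for all $l$, we have $m(l)>l$ and every member of $\Gamma_{m(l)}$ reflects at $l$.
\end{lemma}

\begin{proof}
The required property of $m(l)$ is decidable in $X'$, so it is enough to show that a suitable value exists. Suppose not. For each $m\geq l$ choose $\gamma_m\in\Gamma_m$ that does not reflect at $l$; for $m=l$ any member will do. Colour each lift $\pi$ of $T(l)$ to a level $m$ with the $l$-pattern $\pi^*\gamma_m$. Let $\beta$ and $b$ be given by Theorem \ref{thm:hl}.

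Some lift $\pi_0\succeq b$, to a level $m_0$ say, has colour $\beta$. Since $\gamma_{m_0}$ is realized, $\gamma_{m_0}=\tau^*f_k$ for a lift $\tau$ of $T(m_0)$ to some level $k$. Put $e=\tau\pi_0$. Then $e\succeq b$ and $e^*f_k=\pi_0^*\gamma_{m_0}=\beta$.

Now use the property of $b$ at level $k+1$. It gives a lift $\rho$ of $T(k+1)$, to some level $m>k$, such that $(\rho\pi)^*\gamma_m=\beta$ for all lifts $\pi\succeq b$ of $T(l)$ to level $k+1$. These include all $\pi\succeq e$. So $\gamma_m$ reflects at $l$, a contradiction.
\end{proof}

Call a strong subforest $S$ \emph{prehomogeneous} if, for $U^\frown s\subseteq S$, the colour $f(U^\frown s)$ depends only on $U$.

\begin{proposition}\label{prop:prehom}
Every $P\gg X'$ computes an infinite prehomogeneous strong subforest, together with the list of its levels.
\end{proposition}

\begin{proof}
Let $l_0=0$ and $l_{j+1}=m(l_j)$, with $m$ as in Lemma \ref{lem:reflect}. Consider the finite prehomogeneous strong subforests $S$ such that each $S(j)$ lies on a level of $T$ in $[l_j,l_{j+1})$. Under end-extension they form an $X'$-computable, $X'$-computably bounded tree. It suffices to find one of any given height $N$.

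We first go backwards. Choose $\gamma_N\in\Gamma_{l_N}$. For $j=N-1,\dots,0$, let $k_j,e_j,\rho_j$ witness that $\gamma_{j+1}$ reflects at $l_j$, and put
$$\gamma_j=e_j^*f_{k_j}\in\Gamma_{l_j}.$$
We then go forwards, setting
$$B_0=T(0),\qquad S(j)=e_j[B_j],\qquad B_{j+1}=\rho_j[S(j)^+].$$
Thus $B_j\subseteq T(l_j)$, $S(j)\subseteq T(k_j)$, and $S$ is a strong subforest of height $N$.

Let $U^\frown s\subseteq S$, where the top level of $U$ lies in $S(i)$ and the image of $s$ lies in $S(j)$. For $i<t\leq j$ and $u\in U^+$, let $s_t(u)$ be the node of $T(l_t)$ with $s_t(u)\preceq s(u)$. Then $s_t$ is a lift of $U^+$ with image in $B_t$. Since $s=e_js_j$, we have
$$f(U^\frown s)=\gamma_j(U,s_j).$$

Let $i<t<j$. For each $u\in U^+$ there is an immediate successor $w_u$ of $e_t(s_t(u))$ with $s_{t+1}(u)=\rho_t(w_u)$. As $s_t$ is injective, the assignment $s_t(u)\mapsto w_u$ extends to a lift $\pi\succeq e_t$ of $T(l_t)$ to level $k_t+1$. By reflection,
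$$\gamma_{t+1}(U,s_{t+1})=\big((\rho_t\pi)^*\gamma_{t+1}\big)(U,s_t)=\gamma_t(U,s_t).$$
Hence $f(U^\frown s)=\gamma_{i+1}(U,s_{i+1})$. Finally, the only node of $B_{i+1}$ extending $u\in U^+$ is $\rho_i(u)$. So $s_{i+1}$ is the restriction of $\rho_i$ to $U^+$, which does not depend on $s$.
\end{proof}

\begin{theorem}\label{thm:mtt}
Let $n\geq2$ and $P\gg X^{(n-1)}$. Every $X$-computable instance of $\regMTT^n$ or of $\MTT^n$ has a $P$-computable solution. In particular, every computable instance has a solution $S$ with $S'\leq_\Tu\emptyset^{(n)}$, and hence a $\Delta^0_{n+1}$ solution.
\end{theorem}

\begin{proof}
We treat $\regMTT^n$ by induction on $n$, obtaining each solution with the list of its levels. For $n=2$ the solutions are the infinite prehomogeneous strong subforests, so Proposition \ref{prop:prehom} applies.

Let $(T,r,f)$ be an instance of exponent $n+1\geq3$, and let $P\gg X^{(n)}$. Choose $Y\gg X'$ with $Y'\equiv_\Tu X''$. By Proposition \ref{prop:prehom}, $Y$ computes an infinite prehomogeneous $S$. For $U\in\Ss_n(S)$, let $g(U)$ be the common colour of its extensions $U^\frown s\subseteq S$. If $U(0)\subseteq S(j)\subseteq T(k_j)$, then $g(U)\leq r(k_j)$. So $g$ gives a $Y$-computable instance of $\regMTT^n$ on $S$, and its solutions are solutions for $f$. Since $P\gg Y^{(n-1)}$, one of them is $P$-computable.

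Now let $f$ be a finite colouring of $\Ss_n(T)$. It is an instance of $\regMTT^n$ with constant $r$. Let $S\leq_\Tu P$ be a solution. On $S$, the colouring $f$ is induced by a finite $P$-computable colouring of $\Ss_1(S)$, that is, of the lifts of $S(0)$. We finish by using that the Halpern--L\"auchli Theorem is computably true \cite{ACDMP}. In detail, fix $\beta$ and $b$ as in Theorem \ref{thm:hl} for this colouring. Consider the finite strong subforests of $S$ above the image of $b$ in which all lifts of $S(0)$ have colour $\beta$. By the choice of $b$ there is one of height $1$, and each extends to a taller one. So a $P$-computable search yields an infinite one, and it is homogeneous for $f$.

For the last assertion, take $P\gg\emptyset^{(n-1)}$ with $P'\equiv_\Tu\emptyset^{(n)}$.
\end{proof}

\subsection{A matching lower bound}

Proposition \ref{prop:pi2} has no analogue for strong subtrees of $2^{<\omega}$. The reason is that the size of each level of a solution is known in advance. A co-enumeration of the solution therefore reveals when that level has reached its final value.

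\begin{theorem}\label{thm:lower}
For each $n\geq2$ there is a computable $f:\Ss_n(2^{<\omega})\to2$ such that no infinite homogeneous strong subtree is $\Pi^0_n$ or $\Sigma^0_n$.
\end{theorem}

\begin{proof}
Let $Y=\emptyset^{(n-2)}$. List the $\Pi^0_n$ subsets of $2^{<\omega}$ as $Q_e=\bigcap_tQ_e[t]$, where the sets $Q_e[t]$ are uniformly $Y'$-computable and decrease with $t$. If $Q_e[t]\cap\{0,1\}^l$ has exactly $2^{e+2}$ elements for some $t$, call this set $F_{e,l}$. It does not depend on $t$. Let $\Ff$ be the family of all the sets $F_{e,l}$ that are defined.

A random $2$-colouring of $\{0,1\}^l$ is constant on some $F_{e,l}$ with probability at most $\sum_e2^{1-2^{e+2}}<1$. Working level by level, we get a $2$-colouring of $2^{<\omega}$ that is constant on no member of $\Ff$. The next claim uses the standard way of approximating a $\Pi^0_1(Y')$ class by cluster points (compare \cite{BGM}).

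\begin{claim}\label{cl:chi}
There are uniformly $Y$-computable colourings $\chi_s:2^{<\omega}\to2$ such that, for each $F\in\Ff$, the colouring $\chi_s$ is non-constant on $F$ for almost all $s$.
\end{claim}

\begin{proof}
Since $\Ff$ is c.e.\ in $Y'$, there is a $Y$-computable $\theta$ such that $F\in\Ff$ if and only if $\exists u\forall v\,\theta(F,u,v)$. Given $s$, list in order of their codes the pairs $(F,u)$ with code below $s$ that satisfy $\theta(F,u,v)$ for all $v<s$. Take the longest initial segment of the list for which some $2$-colouring is non-constant on each set $F$ occurring in it. Let $\chi_s$ be the first such colouring, with value $0$ outside these sets.

Suppose that $\forall v\,\theta(F,u,v)$. For large $s$, the pair $(F,u)$ is on the list, and every pair preceding it has its first component in $\Ff$. So the chosen segment contains $(F,u)$.
\end{proof}

Let $c$ be a computable $\{0,1\}$-valued $(n-2)$-fold approximation of $(\sigma,s)\mapsto\chi_s(\sigma)$. If $V\in\Ss_n(2^{<\omega})$ has root $\sigma$, and its other levels consist of strings of lengths $l_1<\dots<l_{n-1}$, put
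$$f(V)=c(\sigma,l_1,\dots,l_{n-1}).$$

Let $S$ be an infinite homogeneous strong subtree of colour $i$, and let $L$ be the set of lengths of its nodes. Any $\sigma\in S$ and any $l_1<\dots<l_{n-1}$ in $L$ above $|\sigma|$ arise from some $V\in\Ss_n(S)$. Hence $\chi_s(\sigma)=i$ for all $\sigma\in S$ and all $s>|\sigma|$ in $L$. By Claim \ref{cl:chi}, no member of $\Ff$ is a subset of $S$.

Suppose that $S=Q_e$. The level $S(e+2)$ has $2^{e+2}$ elements and equals $Q_e\cap\{0,1\}^l$ for some $l$. So it equals $F_{e,l}$, a contradiction. If $S$ were $\Sigma^0_n$, then by searching for one level at a time we would find an infinite $Y'$-computable strong subtree of $S$. That subtree would be homogeneous and $\Pi^0_n$, which we have just excluded.
\end{proof}

\section{Reductions to the Regressive Ramsey's Theorem}

Kanamori and McAloon \cite{KM} obtained $\REG^n$ as a special case of $\CAN^n$. Our bounds give a reduction in the opposite direction, with the same exponent. As usual, $\RT^n_k$ is Ramsey's Theorem for $n$-tuples and $k$ colours.

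\begin{corollary}\label{cor:red}
For all $n\geq2$,
$$\MTT^n\leq_\cc\regMTT^n\equiv_\cc\REG^n\equiv_\cc\CAN^n\leq_\cc\RT^{n+1}_2.$$
None of these principles is computably reducible to $\RT^n_k$, for any $k\geq2$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:can} and \ref{thm:mtt} and Theorem \ref{thm:known}(2) and (3), both $\CAN^n$ and $\regMTT^n$ reduce to $\REG^n$ and to $\RT^{n+1}_2$, and so does $\MTT^n$. Conversely, $\REG^n$ is a special case of $\CAN^n$ and of $\regMTT^n$. Finally, $\RT^n_{k+1}$ is a special case of $\MTT^n$, and $\RT^n_{k+1}\not\leq_\cc\RT^n_k$ by a theorem of Patey \cite{Pat}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzcd}[row sep=2em,column sep=3em]
& \CAN^n \arrow[d,leftrightarrow] & & \\
\RT^{n+1}_2 \arrow[r] & \REG^n \arrow[d,leftrightarrow] \arrow[r] & \MTT^n \arrow[r,Rightarrow] & \RT^n_k\\
& \regMTT^n & &
\end{tikzcd}
\caption{The reductions of Corollary \ref{cor:red}, for $n,k\geq2$. An arrow from $\mathsf P$ to $\mathsf Q$ means $\mathsf Q\leq_\cc\mathsf P$. The last arrow cannot be reversed.}
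\end{figure}

The proof of Lemma \ref{lem:settle}(2) is not uniform. Some non-uniformity is unavoidable.

\begin{proposition}
For all $n\geq2$, $\CAN^n\not\leq_\W\REG^n$.
\end{proposition}

\begin{proof}
Let $u_e(x)$ be the number of elements that enter the $e$-th $\emptyset^{(n-1)}$-c.e.\ set within $x$ steps. Take uniformly computable $(n-1)$-fold approximations $f_e$ of $u_e$, viewed as colourings of $[\Nat]^n$. Let $H$ be canonical for $f_e$, with index set $I$. For $x\in H$, the value $u_e(x)$ is taken on two tuples from $H$ that begin with $x$ and differ in all other coordinates. So $I\subseteq\{1\}$, and $f_e(U)=u_e(\min U)$ on $[H]^n$. Thus $I=\{1\}$ if and only if $u_e$ is unbounded. This is a $\Pi^0_{n+1}$-complete property of $e$, and it can be read off from the first $n+1$ elements of $H$.

On the other hand, once the auxiliary PA oracles are fixed, the proof of Theorem \ref{thm:mtt} for $\regMTT^n$ is uniform in indices. So $\emptyset^{(n)}$ computes a min-homogeneous set uniformly from an index of a computable regressive colouring of $[\Nat]^n$. A Weihrauch reduction would therefore make a $\Pi^0_{n+1}$-complete set computable in $\emptyset^{(n)}$, which is impossible.
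\end{proof}

\section{Conclusion and open questions}

By bounding the settling times of colour patterns, we lowered the exponent in the Canonical Ramsey's Theorem and in Milliken's Tree Theorem at the cost of one jump. This locates both theorems exactly in the arithmetical hierarchy. The first has the same bound $\Pi^0_n$ as Ramsey's Theorem, while the second requires $\Delta^0_{n+1}$.

Cholak, Dobrinen and Towsner \cite{CDT} solve the big Ramsey degree problem for a finite subgraph $G$ of a Henson graph computably in $\emptyset^{(2\delta-1)}$, where $\delta$ is the greatest height of a diary for $G$. Lifts in their coding trees must preserve additional structure, so our results do not apply directly.

\begin{question}
Does Lemma \ref{lem:reflect} have a version for coding trees that lowers this bound to $\emptyset^{(\delta)}$?
\end{question}

Two further questions arise from Corollary \ref{cor:red}.

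\begin{question}
Does a PA degree over $\emptyset^{(n-1)}$ suffice to canonize computable colourings of $\Ss_n(2^{<\omega})$ with infinitely many colours?
\end{question}

\begin{question}
What is the least $m$ such that $\CAN^n\leq_\W\RT^m_2$?
\end{question}

\end{document}
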